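# The attractor of Frege's election method for all vote vectors, and the exact order of near-extremal discrepancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conze, Janson and Öberg proved that Frege's election method has a compact attractor when the vote proportions are rationally independent, and they constructed it for three parties. We give a closed formula for the attractor for any number $m$ of parties and every positive vote vector. It is a polyhedral ball that tiles space, depends continuously on the votes, and absorbs every orbit within an explicit time, however ties are broken. The formula yields a Diophantine characterization of the votes whose discrepancy comes within $\varepsilon$ of the harmonic bound. For $m\ge3$ these votes have probability of exact order $\varepsilon^{\binom m2-1}\log^{m-2}(1/\varepsilon)$. The previous bound was $O(\varepsilon^{\binom{m-1}2})$.

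## 1. Introduction

Let $p=(p_1,\dots,p_m)$ be a positive probability vector, with $m\ge2$. Put
$$H=\Big\{x\in\mathbb R^m:\sum_i x_i=0\Big\},\qquad \Lambda=H\cap\mathbb Z^m,\qquad h_k=\sum_{i=1}^k\frac1i,\qquad h_0=0.$$
The modified Frege method [HLL], which is the greedy rule for chairman assignment [Co], is the multi-valued map on $H$ given by
$$T(x)=\{x+p-e_j:\ x_j+p_j=\max_i(x_i+p_i)\}.$$
We say that party $j$ *wins* the step $x\mapsto x+p-e_j$. A *branch* is a sequence with $x(t+1)\in T(x(t))$. The coordinates of a branch $z(t)$ starting at $0$ are the discrepancies of the election.

A set $A$ is *invariant* if $T(A)=A$, and *absorbing* if every branch eventually stays in it. The projection $\pi:H\to H/\Lambda$ takes $T$ to the rotation $R$ by $p-e_1$. We call $p$ *ergodic* if its entries are rationally independent.

### Previous results

Adler, Nowicki, Świrszcz and Tresser [A1] found absorbing invariant fundamental domains for single-valued versions of $T$ when $m\le3$. With Winograd [A2], they did so for all $m$ when $p$ is ergodic. They work in the wider setting of acute simplices.

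Huang and Tian [HT] recently settled two conjectures of Li and Propp [LP]. Their results show that, for rational $p$ with least common denominator $Q$ and ties broken by a fixed priority order, every cycle has length $Q$ and the periodic points form a fundamental domain.

Conze, Janson and Öberg [CJO] proved the following.

* For ergodic $p$, the multi-valued map has a unique non-empty compact invariant set $K^*$. It is absorbing, is a finite union of polytopes, and is the limit set of every branch. For $m=3$ they construct it explicitly, one Farey cell at a time.
* The bound $z_j(t)\le h_m-1$ of [Co] is sharp for fixed votes. Coming within $\varepsilon$ of it forces $p_{k+1}=O(\varepsilon p_k)$ for $2\le k<m$, after relabelling. For uniformly random $p$, this happens with probability $O(\varepsilon^{\binom{m-1}2})$.

### New results

Label the parties so that $p_1\ge\dots\ge p_m>0$. For an integer vector $w$, let $s(w)$ be the sum of its entries. For $2\le k\le m$ and $x\in\mathbb R^m$, define
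$$\Psi_k(x)=\min_{\substack{w\in\mathbb Z^{k-1}\\ s(w)\ge0}}\ \max_{i<k}\big(x_i+w_i-s(w)(p_i-p_k)\big),\tag{1}$$
$$K=K(p)=\{x\in H:\ \Psi_k(x)-1\le x_k\le\Psi_k(x+e_1)\ \text{ for }2\le k\le m\}.\tag{2}$$
One may think of $w$ as a hypothetical record of the seats won by the larger parties in the last $s(w)$ rounds.

**Theorem 1.** *For every $m\ge2$ and every positive vote vector, the following hold.*

*(a) $T(K)=K$. Every branch starting at $u\in H$ lies in $K$ at all times*
$$t\ge N(u):=2\Big\lceil\frac{\max_i u_i-\min_i u_i+h_m}{p_m}\Big\rceil .$$

*(b) $K$ contains every compact invariant set and lies in every closed absorbing set. Thus it is the unique compact invariant absorbing set, and $K=K^*$ for ergodic $p$.*

*(c) $K$ is homeomorphic to a closed $(m-1)$-ball. It is a finite union of full-dimensional polytopes with facets parallel to the hyperplanes $x_i=x_j$, and its $\Lambda$-translates tile $H$.*

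*(d) The map $p\mapsto K(p)$ is locally Lipschitz, in the Hausdorff metric, on the whole open simplex.*

The polygons of [CJO] vary continuously on each closed Farey cell and equal $K^*$ at ergodic parameters. By (d), they equal $K(p)$ at all positive parameters. This proves, for positive votes, the continuity conjecture in [CJO, Remark 11.1].

**Theorem 2.** *Let $S$ be any single-valued selection of $T$, and let $L=\lceil2/p_m\rceil$. Then $F=S^L(K)$ contains exactly one point of each class modulo $\Lambda$, and $\pi$ conjugates $S:F\to F$ to $R$. The orbit of $u$ lies in $F$ from time $N(u)+L$ on.*

*If $S$ is a priority rule, this orbit is equidistributed with respect to the lift to $F$ of Haar measure on the closure of the $R$-orbit of $\pi(u)$.*

For rational $p$, every orbit therefore has least eventual period $Q$, as conjectured in [CJO, Problem 6.3]. For priority rules that consequence is due to [HT]. What Theorem 2 adds is arbitrary state-dependent tie rules, the vectors that are neither rational nor ergodic (compare [CJO, Problem 8.4]), and the time bound.

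Now put $D(p)=\max_{x\in K(p)}\max_j x_j$. We will see that $0\in K$, so $z_j(t)\le D(p)$ for all $j,t$. For ergodic $p$ the limit set is $K$, and hence $D(p)=\sup_{j,t}z_j(t)$.

Write $\|\cdot\|$ for the distance to the nearest integer. For $m\ge3$ and decreasingly ordered $p$, define
$$\Delta(p)=\max_{2\le k\le m-1}\ \min_{n\ge1}\ \max\Big\{np_{k+1},\ \Big\|np_2-\frac1k\Big\|,\dots,\Big\|np_k-\frac1k\Big\|\Big\}.$$
All constants implied by $O$, $\ll$, $\gg$ and $\asymp$ depend only on $m$.

**Theorem 3.** *Let $m\ge3$.*

*(a) For every positive vote vector, $h_m-1-D(p)\asymp\Delta(p)$.*

*(b) If $p$ is uniform in the simplex, then as $\varepsilon\to0$,*
$$\mathbb P\Big(\sup_{j,t}z_j(t)\ge h_m-1-\varepsilon\Big)\asymp\varepsilon^{\binom m2-1}\log^{m-2}\frac1\varepsilon .$$

*(c) For $m=3$ this probability equals $\dfrac{288}{\pi^2}\,\varepsilon^2\log\dfrac1\varepsilon+O(\varepsilon^2)$.*

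By symmetry, (b) also holds for one fixed party. This solves [CJO, Problem 4.4], which asks for the best exponent: the probability is $O(\varepsilon^\kappa)$ exactly when $\kappa<\binom m2-1$.

## 2. The geometry of $K$

Let $\bar x_k$ be the mean of $x_1,\dots,x_k$. Put $\gamma_k=1-\sum_{i<k}(p_i-p_k)$. Then
$$kp_k\le\gamma_k\le mp_k,\qquad \sum_{i<k}\big(w_i-s(w)(p_i-p_k)\big)=s(w)\gamma_k.\tag{3}$$

**Lemma 4.**

*(a) The minimum in (1) is attained, and on a compact set of pairs $(p,x)$ only finitely many $w$ are needed. The function $\Psi_k$ depends only on $x_1,\dots,x_{k-1}$. It is nondecreasing and commutes with adding a constant to all coordinates, so it is 1-Lipschitz in the maximum norm. Moreover,*
$$\bar x_{k-1}\le\Psi_k(x)\le\max_{i<k}x_i.\tag{4}$$

*(b) The value $\Psi_k^+(x):=\Psi_k(x+e_j)$ is the same for all $j<k$, namely*
$$\Psi_k^+(x)=\min_{n\ge0,\ s(w)=n+1}\ \max_{i<k}\big(x_i+w_i-n(p_i-p_k)\big).\tag{5}$$

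*(c) If $j<k$ and $y=x+p-e_j$, then*
$$\Psi_k(y)\le\Psi_k(x)+p_k,\qquad \Psi_k^+(y)\ge\min\Big\{\Psi_k^+(x)+p_k,\ 1+\min_{i<k}y_i\Big\}.$$

*Proof.* Suppose $w$ does at least as well as $w=0$ in (1). Then each summand in (3) is at most $\max_i x_i-\min_i x_i$, while their sum is $s(w)\gamma_k\ge0$. This bounds $s(w)$, and then $w$. The bounds (4) follow from (3) and from taking $w=0$. The rest of (a) is immediate.

For (b), replace $w+e_j$ by $w$.

For (c), use the identity
$$y_i+(w+e_j)_i-(n+1)(p_i-p_k)=x_i+w_i-n(p_i-p_k)+p_k.$$
In both (1) and (5), it matches all competitors for $x$ with the competitors for $y$ that have $n\ge1$. The remaining competitors in (5) have $n=0$ and $s(w)=1$, so some $w_i\ge1$. ∎

By (4), $\Psi_k(0)=0$, and so $0\in K$. We call the two inequalities in (2) with index $k$ *condition $k$*.

**Lemma 5.** *The set $K$ is homeomorphic to a cube, and its interior $K^\circ$ is given by strict inequalities in (2). Furthermore, $K+\Lambda=H$, and*
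$$K\cap(x+\Lambda)=\{x\}\qquad\text{for }x\in K^\circ.\tag{6}$$

*Proof.* Given $\tau=(\tau_2,\dots,\tau_m)\in\mathbb R^{m-1}$, define recursively
$$x_1=0,\qquad x_k=(1-\tau_k)(\Psi_k(x)-1)+\tau_k\Psi_k^+(x),\tag{7}$$
and then subtract the mean from all coordinates. Since $\Psi_k^+-(\Psi_k-1)\ge1$, this is a homeomorphism $\mathbb R^{m-1}\to H$. It takes $[0,1]^{m-1}$ onto $K$, which proves the first sentence.

The vectors $b_k=e_k-e_1$, $2\le k\le m$, form a basis of $\Lambda$. With $f_k(x)=x_k-\Psi_k^+(x)$, condition $k$ reads
$$f_k(x)\le0\le f_k(x+b_k).$$
The function $f_k$ is invariant under translation by $b_2,\dots,b_{k-1}$, and $f_k(x+b_k)\ge f_k(x)+1$. We can therefore move any point into $K$ by adding a suitable multiple of $b_m$, then of $b_{m-1}$, and so on.

Finally, suppose $x\in K^\circ$ and $x+\sum n_jb_j\in K$, and let $k$ be the largest index with $n_k\ne0$. Then $x+n_kb_k$ satisfies condition $k$. This is impossible because $f_k(x)<0<f_k(x+b_k)$. ∎

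**Proof of Theorem 1(c).** Only the polyhedral statement remains. Inside a large polytope $\{|x_i-x_k|\le c\text{ for all }i,k\}$, Lemma 4(a) expresses (2) as a finite Boolean combination of inequalities $x_i-x_k\le\text{const}$. As $K$ is the closure of its interior, it is a union of closed chambers of the resulting finite hyperplane arrangement. ∎

**Remark.** Let $v_k$ be the least $n\ge1$ for which some $w^*\in\mathbb Z^{k-1}$ has $s(w^*)=n$ and $w_i^*\ge n(p_i-p_k)$ for all $i<k$. By (3), $v_k\le\lceil1/p_k\rceil$. Subtracting $w^*$ from a competitor shows that (1) needs only $s(w)<v_k$. For $m=3$, $v_3$ is the least denominator of a fraction in $[p_2-p_3,\,p_2+2p_3]$. This is the denominator indexing the Farey cells of [CJO].

## 3. The dynamics

The key observation is that a smaller party can gain on a larger one only when the larger one wins. Put
$$C=\{x\in H:\ x_k\le x_i+1\text{ whenever }i<k\}.$$

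**Lemma 6.**

*(a) For $i<k$, the inequality $x_k\le x_i+1$ holds after every win of $i$ and is preserved by every step.*

*(b) $K\subset C$.*

*(c) For steps starting in $C$, condition $k$ holds after every win of $k$ and is preserved by every step.*

*Proof.* Consider a step $y=x+p-e_j$.

(a) If $j=i$, then $y_i+1=x_i+p_i\ge y_k$. Otherwise $y_k-y_i\le x_k-x_i$, because $p_k\le p_i$.

(b) Let $x\in K$. We use induction on $k$, so assume $x_i\le x_l+1$ whenever $l<i<k$. Fix $l<k$. Choose $w\in\mathbb Z^{l-1}$ attaining $\Psi_l(x)\le x_l+1$, taking the empty vector if $l=1$. Pad $w$ with zeros and use it as a competitor for $\Psi_k(x+e_l)$.

The entries with $i<l$ are at most $x_l+1$, since $p_k\le p_l$. The entry with $i=l$ is at most $x_l+1$. So are those with $l<i<k$, by the induction hypothesis. Hence $x_k\le\Psi_k^+(x)\le x_l+1$.

(c) Let $x\in C$, so that $y\in C$ by (a).

If $j<k$, then $y_k=x_k+p_k$ and $y_k\le1+\min_{i<k}y_i$. Lemma 4(c) shows that both inequalities of condition $k$ are preserved.

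If $j\ge k$, then
$$y_k+1\ge x_j+p_j\ge y_i\qquad(i<k).$$
The first inequality is an equality for $j=k$. For $j>k$ it follows from $x_j\le x_k+1$ and $p_j\le p_k$. Thus $\Psi_k(y)\le y_k+1$ by (4), which is the lower inequality.

It remains to check the upper inequality when $j\ge k$. If $j=k$, then $x\in C$ gives $y_k\le y_i$ for all $i<k$, so $y_k\le\bar y_{k-1}\le\Psi_k^+(y)$. If $j>k$, monotonicity gives $\Psi_k^+(y)\ge\Psi_k^+(x)+p_k$, so the upper inequality is preserved. ∎

**Proof of Theorem 1(a).** Lemma 6 gives $T(K)\subset K$. For $y\in K^\circ$, choose $x\in K$ with $R\pi(x)=\pi(y)$. Then $T(x)\subset K\cap(y+\Lambda)=\{y\}$. The compact set $T(K)$ therefore contains $K^\circ$, and so equals $K$.

By [CJO, Theorem 5.2(i)], every branch from $u$ satisfies
$$\min_i u_i-1+\tfrac1m\le x_j(t)\le\max_i u_i+h_m-1 .$$
A party's score rises by at least $p_m$ at each step it does not win. Hence every party wins in any $N(u)/2$ consecutive steps. By Lemma 6, the branch is in $C$ after the first such block and in $K$ after the second. ∎

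**Proof of Theorem 1(b).** If $A$ is compact and invariant, then $A=T^n(A)\subset K$ for large $n$.

Now let $A$ be closed and absorbing, and take a branch $x(t)$ from $x\in K^\circ$. A rotation is recurrent, so $\pi(x(t_n))\to\pi(x)$ for some $t_n\to\infty$. Compactness and (6) give $x(t_n)\to x$. Thus $K^\circ\subset A$, and so $K\subset A$. ∎

**Proof of Theorem 1(d).** For ordered $p$, Lemma 4(a) shows that $\Psi_k$ is locally Lipschitz in $(p,x)$. The parametrization (7) is therefore locally Lipschitz in $p$, uniformly for $\tau\in[0,1]^{m-1}$. By (b), $K(p)$ does not depend on how parties with equal votes are ordered. So the maps agree on the overlaps of the finitely many convex ordering chambers, and the assertion follows. ∎

## 4. Ties

**Lemma 7.** *Every orbit of $R$ meets $\pi(K^\circ)$ within $L=\lceil2/p_m\rceil$ steps.*

*Proof.* Lift the starting point to $K$, and follow the branch in which the smallest index wins each tie. Using $T(K)=K$, also extend this branch indefinitely backwards in $K$, with any tie decisions.

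On $K$ we have $|x_m-\bar x_{m-1}|\le1$, by (4) and Lemma 6(b). Hence $|x_m|<1$, and party $m$ wins within $L$ steps. Let $y$ be the state after this win. The win was strict and $y\in C$, so $y_m\le y_i<y_m+1$ for all $i$. In particular, all coordinate differences of $y$ are less than 1. We claim that $y\in K^\circ$.

The lower inequalities in (2) are strict by (4). Suppose that $\Psi_k^+(y)\le y_k$ for some $k$. By (5), there are $n\ge0$ and $w$ with $s(w)=n+1$ such that
$$y_i+w_i-np_i\le y_k-np_k\qquad(i<k).$$
This gives $w_i<1+n(p_i-p_k)$. Hence $n\ge1$, and $w_i\ge1$ is possible only if $p_i>p_k$.

Let $r_i$ count the wins of $i$ in the $n$ steps ending at $y$, and let $x=y-np+r\in C$ be the state before those steps. Then
$$x_i+(w_i-r_i)\le x_k\le x_i+1\qquad(i<k).$$
Since $r_m\ge1$, we have $\sum_{i<k}(w_i-r_i)\ge2$. So at least two indices $i<k$ satisfy $w_i-r_i=1$. For both of them, $x_k=x_i+1$ and $p_i>p_k$.

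One of these two parties did not win the step $x'\mapsto x$ preceding $x$. For that party,
$$x'_k-x'_i\ge1+p_i-p_k>1,$$
which contradicts $x'\in C$. ∎

**Proof of Theorem 2.** By Lemma 7 and (6), the $S$-orbits of two points of $K$ that are congruent modulo $\Lambda$ merge within $L$ steps. Since $R$ is a bijection, $\pi$ is therefore injective on $F$. It is surjective because $\pi(K)=H/\Lambda$. Also $S(F)=S^L(S(K))\subset F$. This gives the conjugacy, and Theorem 1(a) gives the time bound.

For a priority rule, $F$ is a finite Boolean combination of half-spaces. The closure $G$ of an $R$-orbit is a coset of a closed subgroup, so $\pi^{-1}(G)$ is a locally finite union of parallel affine subspaces. A hyperplane either contains such a subspace or meets it in a relative null set. The restriction of $(\pi|_F)^{-1}$ to $G$ is thus continuous Haar-almost everywhere. Weyl's equidistribution theorem on $G$ completes the proof. ∎

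## 5. The Diophantine criterion

We prove Theorem 3(a). Put $\xi_k=h_m-h_{k-1}-1$ for $1\le k\le m$. Then
$$\xi_k-\xi_{k+1}=\tfrac1k,\qquad \bar\xi_{k-1}=\xi_k+1,\qquad \bar\xi_m=0.$$
All congruences in this section are modulo 1.

### The bound $\Delta(p)\ll h_m-1-D(p)$

Take $x\in K$ and $j$ with $x_j=D(p)=h_m-1-\varepsilon$. As in [Co] and [CJO], we track partial means. By (2) and (4), the numbers $\sigma_k=x_k+1-\bar x_{k-1}$ are nonnegative. Since $\bar x_k=\bar x_{k-1}+(\sigma_k-1)/k$ and $\bar x_m=0$,
$$\bar x_l=h_m-h_l-\sum_{k>l}\frac{\sigma_k}k\qquad(1\le l\le m).\tag{8}$$
From $x\in C$ we get $x_j\le\bar x_j+1-1/j$, and therefore
$$\varepsilon\ge\Big(h_j+\frac1j-2\Big)+\sum_{k>j}\frac{\sigma_k}k.$$
The bracket vanishes for $j=1,2$ and is at least $1/6$ for $j\ge3$. In particular $\varepsilon\ge0$.

Since $\Delta(p)\le1$, we may assume that $\varepsilon$ is small. Then $j\le2$, and $\sigma_k=O(\varepsilon)$ for $k\ge3$. By (8), $x_k=\xi_k+O(\varepsilon)$ for $k\ge3$. Also $x_1,x_2$ equal $h_m-1,\,h_m-2$ in some order, up to $O(\varepsilon)$. Thus $x_i\equiv\xi_i+O(\varepsilon)$ for every $i$.

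For $k\ge3$, choose $w$ attaining $\Psi_k(x)$ and put $N_k=s(w)$. The numbers
$$x_k+1-x_i-w_i+N_k(p_i-p_k)\qquad(i<k)$$
are nonnegative, and by (3) their sum is $(k-1)\sigma_k-N_k\gamma_k$. So each of them is $O(\varepsilon)$, as is $N_k\gamma_k$. Hence
$$N_kp_k=O(\varepsilon),\qquad N_kp_i\equiv\xi_i-\xi_k+O(\varepsilon)\quad(i\le k).\tag{9}$$
This also holds for $k=2$, with $N_2=0$.

For $2\le k<m$, put $n=N_{k+1}-N_k$. By (9), $np_i\equiv1/k+O(\varepsilon)$ for $i\le k$. If $n\le0$, then $|n|p_k\le N_kp_k=O(\varepsilon)$, which contradicts the case $i=k$. So $n\ge1$, and $np_{k+1}\le N_{k+1}p_{k+1}=O(\varepsilon)$. Thus $\Delta(p)=O(\varepsilon)$.

### The bound $h_m-1-D(p)\ll\Delta(p)$

Since $D(p)\ge0$, we may assume that $\delta=\Delta(p)$ is small. Let $n_2,\dots,n_{m-1}$ attain the minima defining $\Delta(p)$. Then $n_lp_i\le\delta$ for $i>l$. Also $n_lp_i\equiv1/l+O(\delta)$ for $i\le l$, where the case $i=1$ follows from $\sum_i p_i=1$.

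Fix $2\le k\le m$, and put $N=n_2+\dots+n_{k-1}$, which is $0$ if $k=2$. Then
$$Np_k=O(\delta),\qquad Np_i\equiv h_{k-1}-h_{i-1}+O(\delta)=\xi_i-\xi_k+O(\delta)\quad(i<k).$$
So there are integers $w_i$ with
$$\xi_i+w_i-N(p_i-p_k)=\xi_k+1+O(\delta)\qquad(i<k).$$
Summing over $i$ gives $s(w)-N+N\gamma_k=O(\delta)$. As $N\gamma_k=O(\delta)$, the integers $s(w)$ and $N$ are equal. Thus $w$ is a competitor in (1), and together with (4) this gives
$$\Psi_k(\xi)=\xi_k+1+O(\delta).$$

Define $x_1=\xi_1$ and, recursively, $x_k=\Psi_k(x)-1$. The Lipschitz property gives $x=\xi+O(\delta)$. Subtracting the mean, which is $O(\delta)$, yields a point of $K$ whose first coordinate is $h_m-1+O(\delta)$. ∎

## 6. The probability of near-extremal discrepancy

Let $E(\delta)$ be the set of ordered positive vote vectors with $\Delta(p)\le\delta$. We measure volume in the coordinates $(p_2,\dots,p_m)$. Almost every $p$ is ergodic, so by Theorem 3(a), Theorem 3(b) follows from
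$$\operatorname{vol}E(\delta)\asymp\delta^{\binom m2-1}\log^{m-2}(1/\delta).\tag{10}$$
Throughout this section, $\delta$ is small in terms of $m$.

### 6.1 Upper bound

Put $A=\binom m2$. The vectors with $p_m<\delta^A$ have volume $O(\delta^A)$, and we discard them. Every other $p\in E(\delta)$ has positive integers $n_2,\dots,n_{m-1}\le\delta^{-A}$ with
$$n_kp_{k+1}\le\delta,\qquad \|n_kp_i-1/k\|\le\delta\quad(2\le i\le k).\tag{11}$$
These imply $n_kp_k\ge1/(2m)$, and hence
$$n_k\gg n_{k-1}/\delta\qquad(3\le k<m).\tag{12}$$

Fix such integers. The conditions (11) restrict each coordinate separately. To begin with, $p_2\in[0,1]$ and $p_i\in[0,\delta/n_{i-1}]$ for $i\ge3$. Now impose $\|n_kp_i-1/k\|\le\delta$ successively for $k=i,\dots,m-1$.

The condition with index $k$ replaces an interval of length $\lambda\gg1/n_k$ by $O(\lambda n_k)$ covering intervals of length $2\delta/n_k$. By (12), the requirement $\lambda\gg1/n_k$ holds at every stage. So each condition multiplies the total covering length by $O(\delta)$.

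There are $\binom{m-1}2$ such conditions in all. The set defined by (11) therefore has volume
$$\ll\frac{\delta^{m-2+\binom{m-1}2}}{n_2\cdots n_{m-1}}=\frac{\delta^{A-1}}{n_2\cdots n_{m-1}}.$$
Summing over $n_k\le\delta^{-A}$ proves the upper bound in (10).

### 6.2 Lower bound

We construct many cubes in $E(\delta)$ and show that they have bounded overlap.

For $2\le k<m$, call $u=(q,a_2,\dots,a_k)\in\mathbb Z^k$ a *$k$-vector* if $q$ is a positive multiple of $k$ and every $a_i\equiv1\pmod k$. Set $a_i=0$ for $i>k$. To $u$ we attach the $k$-dimensional cube
$$B(u)=\{(p_2,\dots,p_{k+1}):\ \delta/2\le qp_i-a_i\le\delta\ \text{ for }2\le i\le k+1\}.$$

Let $B_1=[1/4,1/3]$, with side $\rho_1=1/12$. Given $j$-vectors $u_j=(q_j,a_{j,2},\dots,a_{j,j})$, write $B_j=B(u_j)$, with side $\rho_j=\delta/(2q_j)$. Call $(u_2,\dots,u_k)$ a *chain* if:

1. forgetting the last coordinate maps $B_j$ into $B_{j-1}$, for $2\le j\le k$;
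2. $1\le q_j\rho_{j-1}\le\delta^{-1/m}$, for $2\le j\le k$;
3. the vectors $u_2,\dots,u_k$, padded with zeros, are linearly independent modulo every prime.

The *cube of the chain* is $B_k$. The empty chain has cube $B_1$, and a chain is *full* if $k=m-1$.

By property 2, the $q_j$ increase and $q_k\ll\delta^{-(k-2)-(k-1)/m}$. Hence
$$q_k\delta^{k-1}\ll\delta^{2/m}.\tag{13}$$
In the cube of a full chain we have $p_2\in[1/4,1/3]$ and
$$0<p_{j+1}\le2\rho_j\le\delta\rho_{j-1}\le\delta p_j\qquad(2\le j<m).\tag{14}$$
Such a $p$ is ordered, and it satisfies (11) with $n_k=q_k/k$. So the cube lies in $E(\delta)$.

**Lemma 8.** *Let $2\le k<m$. The cubes of the extensions $(u_2,\dots,u_k)$ of a given chain $(u_2,\dots,u_{k-1})$ have volumes summing to $\gg\delta^k\log(1/\delta)\operatorname{vol}B_{k-1}$.*

*Proof.* Write $\rho=\rho_{k-1}$. There are $\gg\log(1/\delta)$ powers of two $M$ with
$$\delta^{-1/(2m)}\le M\rho\le\delta^{-1/m}/(2m).$$
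Fix one, and put $V=\lfloor M\rho/2\rfloor$. Then $V\le M$, and $V\to\infty$ uniformly as $\delta\to0$.

Take $q=kn$ with $M\le n<2M$, so that property 2 holds, and write $a_i=1+kt_i$. For given $n$, property 1 asks that each $t_i$ lie in an interval of length $n\rho-\delta/(2k)$. Select $V$ consecutive integers in each of these intervals.

Now choose $n$ uniformly at random. Given $n$, choose $t_2,\dots,t_k$ independently and uniformly from the selected integers. The last coordinate in $B_{k-1}$ lies in $[\rho,4\rho]$, so $0<a_k\le cV$ for a constant $c$ depending only on $m$.

Suppose property 3 fails modulo a prime $\ell$. Then $\ell\mid a_k$, so $\ell\le cV$ and $\ell\nmid k$. Also, $(q,a_2,\dots,a_{k-1})$ lies in the hyperplane of $\mathbb F_\ell^{k-1}$ spanned by $u_2,\dots,u_{k-1}$.

The equation of this hyperplane either involves some $a_i$ or says that $\ell\mid n$. In both cases it holds with probability at most $1/\ell+1/V$. Given $n,t_2,\dots,t_{k-1}$, the probability that $\ell\mid a_k$ is also at most $1/\ell+1/V$. So property 3 fails with probability at most
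$$\sum_{2\le\ell\le cV}\Big(\frac1\ell+\frac1V\Big)^2\le\frac{\pi^2}6-1+O\Big(\frac{\log V}V\Big)<\frac34.$$

We obtain at least $MV^{k-1}/4$ extensions, each with a cube of volume $\gg(\delta/M)^k$. Their volumes sum to $\gg\delta^k\rho^{k-1}$. Summing over $M$ proves the lemma. ∎

**Lemma 9.** *Any point lies in the cubes of $O(1)$ full chains.*

*Proof.* Fix a full chain $(u_j)$ whose cube contains $p$, and let $(u_j')$ be another. It suffices to show that there are $O(1)$ possibilities for each $u_k'$.

Both $q_kp_{k+1}$ and $q_k'p_{k+1}$ lie in $[\delta/2,\delta]$, so $q_k'\le2q_k$. We use the determinant argument of the classical simplex lemma of Davenport and Schmidt. Form the $k\times k$ integer matrix with rows $u_2,\dots,u_k,u_k'$. For $2\le i\le k$, subtract $p_i$ times the first column from column $i$. All entries outside the first column are then at most $\delta$ in absolute value. The determinant is therefore $O(q_k\delta^{k-1})$. It is an integer, so it vanishes by (13).

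Hence $u_k'=\sum_{j=2}^kc_ju_j$ with rational $c_j$. By property 3, the $c_j$ are integers. Put
$$W_{jl}=\frac{q_jp_{l+1}-a_{j,l+1}}{\delta}\qquad(2\le j,l\le k).$$
Then $W_{jl}\in[1/2,1]$ for $l\le j$, and $W_{jl}\in[0,\delta]$ for $l>j$ by (14). So $\det W\gg1$, and $W^{-1}$ has bounded entries. Finally,
$$\sum_jc_jW_{jl}=\frac{q_k'p_{l+1}-a'_{k,l+1}}{\delta}\in[1/2,1]\qquad(2\le l\le k).$$
The integers $c_j$ are therefore bounded. ∎

By Lemma 8, the volumes of the cubes of all full chains sum to
$$\gg\prod_{k=2}^{m-1}\big(\delta^k\log(1/\delta)\big)=\delta^{\binom m2-1}\log^{m-2}(1/\delta).$$
By Lemma 9, the volume of their union is at least a constant multiple of this sum. This proves (10), and with it Theorem 3(b). ∎

## 7. The constant for three parties

Let $m=3$. Put $\alpha=p_2+p_3/2$ and $d=(x_1-x_2)/2$. Condition 2 says that $|d|\le1/2$. Writing the maximum of two numbers as their mean plus half their distance, we get from (1)
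$$\Psi_3(x)-\bar x_2=\psi(d):=\min_{n\ge0}\Big(\tfrac32np_3+\|d+n\alpha\|\Big).$$
For given $d$, the least value of $\sigma_3$ on $K$ is $\psi(d)$. By (8), the largest value of $\max(x_1,x_2)$ is then $\frac13+|d|-\frac13\psi(d)$.

Since $\psi$ is 1-Lipschitz and 1-periodic, this expression is maximal at $d=\pm\frac12$. There it is at least $\frac23$, while $x_3\le\frac23$ on $C$. We obtain the exact formula
$$D(p)=\frac56-\min_{n\ge0}\Big(\frac{np_3}2+\frac13\Big\|n\alpha-\frac12\Big\|\Big).\tag{15}$$

The ordered vote vectors form the region $0<\frac32p_3\le\alpha\le\frac12$, which has area $1/12$ in the $(\alpha,p_3)$-plane. Let $\varepsilon<1/6$. By (15), the event $D(p)\ge\frac56-\varepsilon$ is the part of this region covered by the triangles
$$p_3>0,\qquad \frac{p_3}2+\frac13\Big|\alpha-\frac a{2n}\Big|\le\frac\varepsilon n\qquad(n\ge1,\ a\text{ odd}).$$
Each has half-base $3\varepsilon/n$, height $2\varepsilon/n$ and area $6\varepsilon^2/n^2$.

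Reducing $a/(2n)$ enlarges its triangle, so we may assume $\gcd(a,2n)=1$. The triangle with $a=n=1$ contributes $O(\varepsilon^2)$. The other triangles meeting the region have $0<a<n$ and lie inside it. There are $\varphi(2n)/2$ of them for each $n\ge2$.

The triangles with $n\ge1/(12\varepsilon)$ lie in the strip $p_3\le24\varepsilon^2$. Those with $n<1/(12\varepsilon)$ are pairwise disjoint, because distinct centres differ by at least $1/(2nn')$. The probability is therefore
$$36\,\varepsilon^2\sum_{n<1/(12\varepsilon)}\frac{\varphi(2n)}{n^2}+O(\varepsilon^2).$$
From $\varphi(2n)/n=\sum_{r\mid n,\ r\text{ odd}}\mu(r)/r$ we get
$$\sum_{n<X}\frac{\varphi(2n)}{n^2}=\frac8{\pi^2}\log X+O(1).$$
This proves Theorem 3(c). ∎
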